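\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}_{\otimes}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The inverse Schur functor in small rank and higher degree]{The inverse Schur functor on Specht modules in small rank and in higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

This paper strengthens, in two directions, McDowell's comparison between the dual Weyl module and the image of the Specht module under the inverse Schur functor. In characteristic $2$, his criterion for the two to be isomorphic was proved for $\GL_d$ with $d\geq n-2$. We show that it is valid for all partitions of $n$ if and only if $n\leq\binom{d+2}{2}+1$. In every characteristic $p$, we then extend the comparison to the derived functors. For a $p$-regular partition which is not a $p$-core, it first fails in degree exactly $2p-3-h$, where $h$ is the greatest leg length of a rim $p$-hook. For a $p$-singular partition it first fails in degree $p-2$ or $p-1$, and the existence of a certain highest weight vector decides which.

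\section{Introduction}

The three theorems below measure how closely the inverse Schur functor recovers a dual Weyl module from a Specht module. We fix a field $K$ of characteristic $p>0$, positive integers $n$ and $d$, and a partition $\lambda$ of $n$, with $\ell(\lambda)$ parts and conjugate $\lambda'$. We write $S^\lambda$ for the Specht module, $E=K^d$ for the natural $\GL_d(K)$-module, $\nabla^\lambda(E)$ for the dual Weyl module, $\F$ for the Schur functor, and $\G=E^{\otimes n}\otimes_{KS_n}-$ for the inverse Schur functor.

McDowell \cite[Theorems 1.1 and 1.2]{McD} studies a surjection
\[
\pi\colon \G(S^\lambda)\to\nabla^\lambda(E),
\]
and shows that it is bijective when $p\neq2$. Call $\lambda$ \emph{admissible} if it is $2$-regular, or if $\lambda_1=\lambda_2\geq\lambda_3+2$ and $(\lambda_2,\lambda_3,\ldots)$ is $2$-regular. For $p=2$ he proves that $\pi$ is bijective if $\lambda$ is admissible, and proves the converse under the hypothesis $d\geq n-2$. Our first theorem replaces that hypothesis by the optimal one. Let
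\[
\kappa_d=(d+1,d,\ldots,2,1,1,1),
\]
a partition of $\binom{d+2}{2}+2$ with $d+3$ parts.

\begin{theorem}\label{thm:rank}
Suppose $p=2$. If the Young diagram of $\lambda$ does not contain that of $\kappa_d$, then $\pi$ is an isomorphism if and only if $\lambda$ is admissible. This equivalence holds for all partitions of $n$ if and only if $n\leq\binom{d+2}{2}+1$.
\end{theorem}

Thus $d\geq\frac12(\sqrt{8n-7}-3)$ is both sufficient and necessary for the criterion to hold throughout degree $n$.

The injectivity of $\pi$ is the first in a sequence of vanishing statements. Set
\[
U_0^\lambda=\ker\pi,\qquad U_i^\lambda=\Tor_i^{KS_n}(E^{\otimes n},S^\lambda)\quad(i\geq1).
\]
If $\lambda$ is a $p$-core then $S^\lambda$ is projective, and all these modules are zero. Otherwise, let $h(\lambda)$ be the greatest leg length of a rim $p$-hook of $\lambda$. Then $0\leq h(\lambda)\leq p-1$, with $h(\lambda)=p-1$ exactly when $\lambda$ is $p$-singular.

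\begin{theorem}\label{thm:derived}
Suppose $d\geq n$ and $\lambda$ is not a $p$-core, and let $h=h(\lambda)$.
\begin{enumerate}
\item[(i)] $U_i^\lambda=0$ for all $i<2p-3-h$.
\item[(ii)] If $\lambda$ is $p$-regular, then $U^\lambda_{2p-3-h}\neq0$.
\item[(iii)] If $\lambda$ is $p$-singular, then $U^\lambda_{p-2}\neq0$ or $U^\lambda_{p-1}\neq0$.
\end{enumerate}
\end{theorem}

The third theorem separates the two cases in (iii). In it, $V$ is the natural module for $\GL_m$ over $\overline K$, for any $m\geq\lambda_1$, and $V^{(1)}$ is its Frobenius twist.

\begin{theorem}\label{thm:singular}
Suppose $d\geq n$ and $\lambda$ is $p$-singular. Then $U^\lambda_{p-2}\neq0$ if and only if $V^{(1)}\otimes V^{\otimes(n-p)}$ contains a highest weight vector of weight $\lambda'$. Moreover:
\begin{enumerate}
\item[(i)] if some part $j$ of $\lambda$ occurs at least $\min\{j(p-1)+1,\,p^2-1\}$ times, then $U^\lambda_{p-2}\neq0$;
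\item[(ii)] if every part $j$ of $\lambda$ which occurs at least $p$ times satisfies $j\geq2$ and $\lambda'_{j-1}\leq2p-2$, then $U^\lambda_{p-2}=0$.
\end{enumerate}
\end{theorem}

When $p=2$, the partitions in (ii) are precisely the $2$-singular admissible partitions. So McDowell's exceptional family has an analogue for every prime.

The isomorphism for odd $p$ is also proved in \cite[Proposition 10.6]{Don07} and \cite[\S3]{GH}. In higher degree, the closest earlier work is that of Kleshchev and Nakano \cite{KN}. In our notation, their vanishing range is $i\leq p-3$ for arbitrary $\lambda$, and $i\leq 2p-4$ for $\lambda=(n)$. These are the extreme cases $h=p-1$ and $h=0$ of the bound in Theorem~\ref{thm:derived}(i). Such ranges underlie the theory of Specht filtrations \cite{HN}, and Fang and Koenig \cite{FK} explain them by means of dominant dimension. Touz\'e \cite{Tou18} attaches to any polynomial functor $F$ an integer $p(F,1)$, which controls the effect of $\F$ on extensions and is detected by tensor products of Frobenius twists. We borrow this method of detection; Theorem~\ref{thm:derived} amounts to a computation of his integer for $F=\nabla^\lambda$. As for the rank, \cite[Remark 5.11 and Example 6.1]{McD} give a bound depending on $\lambda$ and show that no constant bound suffices.

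To our knowledge, Theorem~\ref{thm:rank}, the dependence on leg lengths in Theorem~\ref{thm:derived}, and Theorem~\ref{thm:singular} for odd $p$ are new. Two questions are left open. We do not classify the inadmissible partitions containing $\kappa_d$ for which $\pi$ is injective. For odd $p$, conditions (i) and (ii) of Theorem~\ref{thm:singular} do not exhaust the $p$-singular partitions.

Theorem~\ref{thm:derived} has the following consequence, in which extensions on the left are taken among polynomial modules.

\begin{corollary}\label{cor:ext}
Suppose $K$ is algebraically closed, $d\geq n$, and $\lambda$ is not a $p$-core. For every polynomial $\GL_d(K)$-module $M$ of degree $n$,
\[
\Ext^i(\nabla^\lambda(E),M)\cong\Ext^i_{KS_n}(S^\lambda,\F M)\qquad\text{for }0\leq i\leq2p-4-h(\lambda).
\]
If $\lambda$ is $p$-regular, this range cannot be enlarged. If $p=3$ and $\lambda$ is $3$-regular, then $\Ext^1_{KS_n}(S^\lambda,S^\nu)=0$ unless $\lambda$ strictly dominates $\nu$.
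\end{corollary}

We collect known results in \S\ref{sec:background} and prove Theorem~\ref{thm:rank} in \S\ref{sec:rank}. In \S\ref{sec:twists} we relate the modules $U_i^\lambda$ to rim hooks, and in \S\ref{sec:hooks} we deduce Theorem~\ref{thm:derived}. Theorem~\ref{thm:singular} and the corollary are proved in \S\ref{sec:singular}.

\section{The inverse Schur functor and polynomial functors}\label{sec:background}

In this section we state the results that we use from the literature.

\subsection{Weight summands}

We write $\G^d$ when the rank matters. As a $KS_n$-module, $E^{\otimes n}$ is the direct sum of the Young permutation modules $M^\alpha$, over the compositions $\alpha$ of $n$ with $d$ nonnegative parts. Hence
\begin{equation}\label{eq:weights}
\Tor_i^{KS_n}(E^{\otimes n},S^\lambda)^*\cong\bigoplus_\alpha\Ext^i_{KS_n}(S^\lambda,M^\alpha).
\end{equation}
In particular, $\G^d(S^\lambda)\neq0$ if and only if $S^\lambda$ carries a nonzero linear form invariant under a Young subgroup $S_\alpha$ with at most $d$ factors.

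For $p=2$, \cite[Lemma 4.4 and Proposition 4.5]{McD} present $\G(S^\lambda)$ as the quotient of $\bigotimes_j\Sym^{\lambda'_j}E$ by the skew Garnir relations, each of which permutes entries within two columns of a tableau. The map $\pi$ sends the class of a tableau to its polytabloid. It therefore kills the summand for $\alpha$ if $\alpha$ has fewer than $\ell(\lambda)$ nonzero parts. Consequently:
\begin{equation}\label{eq:test}
\text{if $\G^c(S^\lambda)\neq0$ for some $c\leq d$ with $c<\ell(\lambda)$, then $\pi$ is not injective.}
\end{equation}

\subsection{Polynomial functors}

Formation of $U_i^\lambda$ commutes with field extension, so here and in \S\S\ref{sec:twists}--\ref{sec:singular} we assume that $K$ is algebraically closed. Let $\Pol_n$ be the category of homogeneous strict polynomial functors of degree $n$ with finite-dimensional values. For $d\geq n$, evaluation on $E$ identifies $\Pol_n$ with the category of polynomial $\GL_d(K)$-modules of degree $n$ \cite[Theorem 3.2]{FS}, and so we regard $U_i^\lambda$ as an object of $\Pol_n$.

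Let $I$ be the identity functor and $F^{(r)}$ the $r$th Frobenius twist of $F$. Then $I^{\otimes n}=\G(KS_n)$ is projective, $\F=\Hom(I^{\otimes n},-)$, $\F\G\cong\mathrm{id}$, and $\F\nabla^\lambda\cong S^\lambda$. We write $\Delta^\lambda$ for the Weyl functor, $L^\lambda$ for the socle of $\nabla^\lambda$, and $J^\lambda$ for the injective hull of $L^\lambda$. The tensor products $\Sym^\alpha$ of symmetric powers are injective, and every functor embeds in a direct sum of them. Likewise $\Lambda^\alpha$ denotes a tensor product of exterior powers. The symbol $\unrhd$ denotes dominance, and $>$ between partitions denotes the lexicographic order, which refines it.

We say that $X$ is \emph{null} if $\F X=0$, that is, if every weight of $X$ has an entry greater than $1$. The functors $I^{(r)}$ with $r\geq1$ are null, and so is the tensor product of a null functor with any functor.

\begin{enumerate}
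\item[(P1)] The composition factors $L^\gamma$ of $\nabla^\nu$ satisfy $\nu\unrhd\gamma$. If $\Ext^i(\nabla^\nu,\nabla^\gamma)\neq0$, then $\nu\unrhd\gamma$, strictly if $i>0$ \cite[II.A]{Jan}. Partitions with different $p$-cores lie in different blocks \cite{Don94}. Each $\nabla^\nu$ has a finite left resolution by direct sums of functors $\Lambda^\alpha$ \cite{AB}.

\item[(P2)] The functor $L^\gamma$ is non-null if and only if $\gamma$ is $p$-restricted, and then it embeds in a tensor power of $I$. The modules $\F L^\gamma$ for such $\gamma$ are the distinct simple $KS_n$-modules \cite[\S6.4]{Gre}. By Steinberg's theorem, every simple functor has the form $\bigotimes_{r\geq0}(L^{\gamma_r})^{(r)}$ with each $\gamma_r$ $p$-restricted.

\item[(P3)] For $F\in\Pol_n$, let $F_{[m]}$ be the component of the bifunctor $(V,W)\mapsto F(V\oplus W)$ of degree $m$ in $W$. For $A,Y\in\Pol_{n-m}$ and $B,X\in\Pol_m$ we have (see \cite[\S1]{FFSS})
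\begin{align*}
\Ext^*(F,Y\otimes X)&\cong\Ext^*(F_{[m]},Y\boxtimes X),\\
\Ext^*(A\boxtimes B,Y\boxtimes X)&\cong\Ext^*(A,Y)\otimes\Ext^*(B,X).
\end{align*}

\item[(P4)] The bifunctor $\nabla^\lambda_{[m]}$ has a filtration with one factor $\nabla^\nu\boxtimes\nabla^{\lambda/\nu}$ for each partition $\nu\subseteq\lambda$ of $n-m$ \cite[Theorem II.4.11]{ABW}. The skew functor $\nabla^{\lambda/\nu}$ is filtered by functors $\nabla^\sigma$, with the Littlewood--Richardson coefficients as multiplicities \cite{Kou}.

\item[(P5)] If $A$ and $B$ have positive degree, then $\Ext^*(A\otimes B,I^{(r)})=0$. The space $\Ext^*(\Lambda^{p^r},I^{(r)})$ is one-dimensional and lies in degree $p^r-1$ (see \cite[Theorem 2.13 and \S4]{FS}, and dualise).

\item[(P6)] The bounded derived categories of the $\Pol_n$ have self-equivalences $\Theta$, compatible with tensor products, such that $\Theta(\Sym^r)=\Lambda^r$ and $\Theta(\nabla^\lambda)=\Delta^{\lambda'}$, and such that $\Theta(I^{(1)})$ is $I^{(1)}$ placed in cohomological degree $p-1$ (see \cite[\S2]{Cha} and \cite[\S3]{Tou13}).
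\end{enumerate}

\section{The image of the Specht module in small rank}\label{sec:rank}

In this section $p=2$, and we prove Theorem~\ref{thm:rank}. In view of \eqref{eq:test}, the main task is to construct invariant linear forms on $S^\lambda$.

\subsection{Constructing invariant forms}

\begin{lemma}\label{lem:union}
Suppose the multiset of parts of $\lambda$ is the union of those of $\rho$ and $\sigma$. If $\G^a(S^\rho)\neq0$ and $\G^b(S^\sigma)\neq0$, then $\G^{a+b}(S^\lambda)\neq0$.
\end{lemma}

\begin{proof}
Let $m=|\rho|$, and choose rows of $\lambda$ which make up $\rho$. Project $M^\lambda$ onto the span of the tabloids in which the chosen rows contain $1,\ldots,m$. This is an $(S_m\times S_{n-m})$-homomorphism onto $M^\rho\boxtimes M^\sigma$.

A polytabloid $e_t$ is sent to zero unless a column permutation of $t$ has $1,\ldots,m$ in the chosen rows. In the latter case we may assume that $t$ itself has this property. The surviving terms of $e_t$ then come from the column permutations preserving the set of boxes in the chosen rows. So $e_t$ is sent to $e_u\otimes e_v$, where $u$ and $v$ are the subtableaux of shapes $\rho$ and $\sigma$. Every pair $(u,v)$ arises, and so $S^\lambda$ maps onto $S^\rho\boxtimes S^\sigma$. Now pull back the tensor product of two nonzero invariant forms.
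\end{proof}

\begin{lemma}\label{lem:base}
\begin{enumerate}
\item[(i)] If $\sigma$ has at most $c$ columns, then $\G^c(S^\sigma)\neq0$.
\item[(ii)] If $\sigma$ is $(a)$, $(a,b,b)$ or $(b+1,b+1,b)$, where $b\geq0$, then $\G^1(S^\sigma)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fix a $\sigma$-tableau $t$, and use the inner product in which the tabloids are orthonormal. The form $\langle e_t,-\rangle$ on the integral Specht module is nonzero, and the column stabiliser of $t$ acts on it by the sign character. Divide it by the greatest common divisor of its values and reduce modulo $2$. The result is a nonzero form invariant under a conjugate of $S_{\sigma'}$.

For (ii), we have $\G^1(S^\sigma)\neq0$ whenever $\sigma'_j+1$ is a power of $2$ for all $j<\sigma_1$. This is a case of \cite[Proposition 6.10]{McD}, or dually of \cite[Theorem 24.4]{Jam}. In the listed partitions, every column except possibly the last has length $1$ or $3$.
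\end{proof}

\subsection{The optimal bound}

\begin{lemma}\label{lem:vanish}
If the first $d+1$ columns of $\lambda$ form $\kappa_d$, then $\G^d(S^\lambda)=0$.
\end{lemma}

\begin{proof}
The $2$-core of $\kappa_d$ is $(d+1,d,\ldots,1)$. If $\alpha$ has at most $d$ nonzero parts, then by Young's rule the ordinary constituents of $M^\alpha$ are labelled by partitions with at most $d$ parts. None of these has that $2$-core. So $M^\alpha$ has no component in the block of $S^{\kappa_d}$, and $\G^d(S^{\kappa_d})=0$ by \eqref{eq:weights}.

Imposing only the skew Garnir relations within the first $d+1$ columns shows that $\G^d(S^\lambda)$ is a quotient of $\G^d(S^{\kappa_d})\otimes\bigotimes_{j>d+1}\Sym^{\lambda'_j}E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
For admissible $\lambda$, the map $\pi$ is an isomorphism for every $d$ by \cite[Theorem 1.2]{McD}. Suppose $\lambda$ is inadmissible and does not contain $\kappa_d$, and put $l=\ell(\lambda)$. We verify the hypothesis of \eqref{eq:test}.

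First suppose $l\leq d+2$. If $\lambda=(1,1)$, take $c=1$. Otherwise, inadmissibility means that $\lambda_r=\lambda_{r+1}>0$ for some $r\geq2$, or that $\lambda_1=\lambda_2=\lambda_3+1\geq2$. So $\lambda$ has three parts of the form $(a,b,b)$ or $(b+1,b+1,b)$ with $b\geq1$. (These are the three rows singled out in \cite[\S5.2]{McD}.) Apply Lemma~\ref{lem:base}(ii) to this triple and to each of the other $l-3$ parts. By Lemma~\ref{lem:union} we may take $c=l-2$.

Now suppose $l\geq d+3$. Since $\lambda$ does not contain $\kappa_d$, we have $\lambda_{r+1}\leq d-r$ for some $0\leq r<d$. Apply Lemma~\ref{lem:base}(ii) to each of the first $r$ parts, and Lemma~\ref{lem:base}(i) to $(\lambda_{r+1},\lambda_{r+2},\ldots)$. By Lemma~\ref{lem:union} we may take $c=d$. This proves the first assertion.

If $n<|\kappa_d|$, then no partition of $n$ contains $\kappa_d$. If $n\geq|\kappa_d|$, add $n-|\kappa_d|$ boxes to the first row of $\kappa_d$. The resulting partition $\lambda$ is inadmissible, but $\G^d(S^\lambda)=0=\nabla^\lambda(E)$ by Lemma~\ref{lem:vanish}.
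\end{proof}

\section{Extensions by Frobenius twists}\label{sec:twists}

In this section $p$ is any prime. We reduce the study of
\[
\delta(\lambda)=1+\min\{\,i\geq0 \mid U_i^\lambda\neq0\,\}
\]
to a calculation indexed by the rim $p$-hooks of $\lambda$. We set $\delta(\lambda)=\infty$ if all $U_i^\lambda$ vanish.

\subsection{Detecting the first nonzero module}

The next two lemmas follow the approach of \cite{Tou18}. We put $U_{-1}^\lambda=0$.

\begin{lemma}\label{lem:detect}
Each $U_i^\lambda$ is null. If $X$ is null and $0\leq j\leq\delta(\lambda)$, then
\[
\Ext^j(\nabla^\lambda,X)\cong\Hom(U_{j-1}^\lambda,X).
\]
Hence $\delta(\lambda)$ is the least $j$ such that $\Ext^j(\nabla^\lambda,X)\neq0$ for some null $X$.
\end{lemma}

\begin{proof}
Take a resolution $P_\bullet\to S^\lambda$ by finitely generated free modules, and use $\pi$ to form the complex
\begin{equation}\label{eq:complex}
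\cdots\to\G P_1\to\G P_0\to\nabla^\lambda\to0.
\end{equation}
It is exact at $\nabla^\lambda$, and its homology at $\G P_i$ is $U_i^\lambda$. Applying the exact functor $\F$ recovers the resolution, so each $U_i^\lambda$ is null.

Let $Z_i\subseteq\G P_i$ be the cycles, and let $Z_{-1}=\nabla^\lambda$. For $0\leq i<\delta(\lambda)$ the sequence $0\to Z_i\to\G P_i\to Z_{i-1}\to0$ is exact. As $\G P_i$ is a sum of copies of $I^{\otimes n}$, we have $\Ext^*(\G P_i,X)=0$, including in degree $0$. Dimension shifting gives $\Ext^j(\nabla^\lambda,X)\cong\Hom(Z_{j-1},X)$. Finally, every map $Z_{j-1}\to X$ vanishes on the image of $\G P_j$, and so factors through $U_{j-1}^\lambda$.
\end{proof}

\begin{lemma}\label{lem:reduce}
If $c=\delta(\lambda)<p^2-1$, then $\Ext^c(\nabla^\lambda,\Sym^\alpha\otimes I^{(1)})\neq0$ for some composition $\alpha$ of $n-p$.
\end{lemma}

\begin{proof}
Let $L$ be a simple quotient of $U^\lambda_{c-1}$. By (P2), $L$ embeds in a product $\bigotimes_r(I^{\otimes n_r})^{(r)}$, and since $L$ is null, $n_r>0$ for some $r\geq1$. So $L$ embeds in $Y\otimes I^{(r)}$ for some $Y$. Embedding $Y$ in an injective, we may take $Y=\Sym^\alpha$. Then $\Ext^c(\nabla^\lambda,Y\otimes I^{(r)})\neq0$ by Lemma~\ref{lem:detect}.

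It remains to see that $r=1$. By (P5), $\Ext^i(\Lambda^\beta,I^{(r)})=0$ for all $\beta$ and all $i<p^r-1$. By dimension shifting along the resolution in (P1), the same holds with any $\nabla^\sigma$ in place of $\Lambda^\beta$. Now (P3) and (P4) give $\Ext^i(\nabla^\lambda,Y\otimes I^{(r)})=0$ for $i<p^r-1$. Thus $p^r-1\leq c<p^2-1$.
\end{proof}

\subsection{The contribution of a rim hook}

\begin{lemma}\label{lem:skew}
Let $\theta$ be a skew diagram with $p$ boxes. If $\theta$ is a rim hook of leg length $k$, then $\Ext^*(\nabla^\theta,I^{(1)})$ is one-dimensional and lies in degree $2p-2-k$. Otherwise it is zero.
\end{lemma}

\begin{proof}
First let $\theta$ be a partition. If it is not a hook then it is a $p$-core, and lies in a different block from $I^{(1)}=L^{(p)}$. For hooks, the Koszul complex provides exact sequences
\[
0\to\nabla^{(a,1^{b+1})}\to\Sym^a\otimes\Lambda^{b+1}\to\nabla^{(a+1,1^b)}\to0\qquad(a\geq1,\ b\geq0).
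\]
By (P5), shortening the leg by one raises the degree by one. The claim follows by descending induction on $k$, starting from $\nabla^{(1^p)}=\Lambda^p$.

Now let $\theta$ be arbitrary. If it is disconnected, then $\nabla^\theta$ is a tensor product of functors of positive degree, and (P5) applies. Suppose it is connected, with $a$ rows and $b$ columns. Then $a+b\leq p+1$, with equality exactly when $\theta$ is a rim hook. Each factor $\nabla^\sigma$ in the filtration of (P4) has at most $a$ rows and at most $b$ columns. So no hook $\sigma$ occurs unless $\theta$ is a rim hook, and then only $(b,1^{a-1})$ can occur. By the Murnaghan--Nakayama rule it occurs exactly once. The result follows from the first paragraph.
\end{proof}

\begin{proposition}\label{prop:hooks}
Suppose $\lambda$ is not a $p$-core.
\begin{enumerate}
\item[(i)] $\delta(\lambda)\geq2p-2-h(\lambda)$.
\item[(ii)] Let $\lambda/\nu$ be a rim $p$-hook of leg length $k$, and let $L^\gamma$ be a composition factor of $\nabla^\nu$. Suppose that $[\nabla^\rho:L^\gamma]=0$ for every rim $p$-hook $\lambda/\rho$ which has $\rho<\nu$ and leg length $k+1$, or has $\rho>\nu$ and leg length $k-1$. Then $\delta(\lambda)\leq2p-2-k$.
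\end{enumerate}
\end{proposition}

\begin{proof}
Filter $F=\nabla^\lambda_{[p]}$ as in (P4), with factors $Q_\rho=\nabla^\rho\boxtimes\nabla^{\lambda/\rho}$. If $\rho<\sigma$, then $\Ext^1(Q_\rho,Q_\sigma)=0$ by (P1) and (P3). We may therefore arrange that the labels increase from the bottom of the filtration to the top.

For a partition $\gamma$ of $n-p$, write $H^i(-)=\Ext^i(-,J^\gamma\boxtimes I^{(1)})$. Then $H^i(F)\cong\Ext^i(\nabla^\lambda,J^\gamma\otimes I^{(1)})$. By (P3) and Lemma~\ref{lem:skew},
\[
\dim H^i(Q_\rho)=
\begin{cases}
[\nabla^\rho:L^\gamma]&\text{if $\lambda/\rho$ is a rim hook of leg length $2p-2-i$,}\\
0&\text{otherwise.}
\end{cases}
\]
Hence $H^i(F)=0$ for all $\gamma$ and all $i<2p-2-h(\lambda)$. Since $2p-2<p^2-1$ and each $\Sym^\alpha$ is a direct sum of functors $J^\gamma$, Lemma~\ref{lem:reduce} gives (i).

For (ii), let $c=2p-2-k$, and let $A\subset B$ be the terms of the filtration with $B/A=Q_\nu$. The hypothesis gives $H^{c-1}(A)=0$ and $H^{c+1}(F/B)=0$. So $H^c(Q_\nu)\to H^c(B)$ is injective and $H^c(F)\to H^c(B)$ is surjective. As $H^c(Q_\nu)\neq0$, we have $H^c(F)\neq0$. The functor $J^\gamma\otimes I^{(1)}$ is null, so $\delta(\lambda)\leq c$ by Lemma~\ref{lem:detect}.
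\end{proof}

\subsection{Removing boxes of one residue}

The following type of reduction is familiar from the study of reducible Specht modules; see for example \cite{Fay}. The residue of the box $(i,j)$ is $j-i$ modulo $p$.

\begin{lemma}\label{lem:residue}
If $\rho$ is obtained from $\lambda$ by deleting all removable boxes of a given residue, then $\delta(\lambda)\leq\delta(\rho)$.
\end{lemma}

\begin{proof}
Define an exact functor $\partial$ by $F_{[1]}=\partial F\boxtimes I$, and let $s=|\lambda|-|\rho|$. By (P4), $\partial^s\nabla^\lambda$ is filtered by functors $\nabla^\sigma$ with $\sigma\subseteq\lambda$, and $\nabla^\rho$ is among them.

Suppose such a $\sigma$ has the same $p$-core as $\rho$. Then the two have the same multiset of residues, so $\lambda/\sigma$ consists of $s$ boxes of the given residue. No two of these boxes are adjacent, so all are removable, and $\sigma=\rho$. By (P1), it follows that $\nabla^\rho$ is a direct summand of $\partial^s\nabla^\lambda$.

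By (P3), $\Ext^*(\nabla^\rho,X)$ is therefore a direct summand of $\Ext^*(\nabla^\lambda,X\otimes I^{\otimes s})$. If $X$ is null then so is $X\otimes I^{\otimes s}$, and Lemma~\ref{lem:detect} completes the proof.
\end{proof}

\section{Combinatorics of rim hooks}\label{sec:hooks}

In this section we prove Theorem~\ref{thm:derived}. Part (i) is Proposition~\ref{prop:hooks}(i), so it remains to bound $\delta(\lambda)$ from above.

\subsection{Beta-sets}

Let $B=\{\lambda_i-i\mid i\geq1\}$, and for $x\in\mathbb Z$ let
\[
w(x)=|B\cap\{x,x+1,\ldots,x+p-1\}|.
\]
The rim $p$-hooks of $\lambda$ correspond to the integers $y$ with $y\notin B$ and $y+p\in B$ \cite[\S2.7]{JK}. We then say that there is a \emph{hook at $y$}. Its leg length is $w(y)$, and removing it gives the partition $\lambda^y$ with beta-set $(B\setminus\{y+p\})\cup\{y\}$. For hooks at $y'<y$ we have $\lambda^{y'}>\lambda^y$. A partition is $p$-singular if and only if its beta-set contains $\{x,\ldots,x+p-1\}$ and omits $x-1$, for some $x$.

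We always have $|w(y+1)-w(y)|\leq1$, and there is a hook at $y$ exactly when $w(y+1)=w(y)+1$. This gives the following observation.
\begin{equation}\label{eq:ivt}
\begin{gathered}
\text{If $x'<x$ and $w(x')\leq k<w(x)$, then there is}\\
\text{a hook of leg length $k$ at some $y$ with $x'\leq y<x$.}
\end{gathered}
\end{equation}

\subsection{Regular partitions}

\begin{lemma}\label{lem:regular}
Suppose $\lambda$ is $p$-regular and not a $p$-core. Let $y$ be least such that there is a hook of leg length $h=h(\lambda)$ at $y$. Then $\lambda^y$ is $p$-regular, or there is no hook at any $y'<y$.
\end{lemma}

\begin{proof}
Suppose the beta-set of $\lambda^y$ contains $T=\{x,\ldots,x+p-1\}$ and omits $x-1$. If $y\notin T$, then $T\subseteq B$, and since $\lambda$ is $p$-regular, $B$ contains every integer less than $x$. This forces both $y>x$ and $x-1=y+p$, which is absurd. So $y\in T$, and $w(x)=p-1>h$.

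The integers $y'$ with $x\leq y'<y$ lie in $B$, so there is no hook at any of them. A hook at $y'<x$ would have $w(y')\leq h<w(x)$. By \eqref{eq:ivt} there would then be a hook of leg length $h$ at an integer less than $x$, contrary to the choice of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}(ii)]
Take $y$ as in Lemma~\ref{lem:regular}. We apply Proposition~\ref{prop:hooks}(ii) with $\nu=\lambda^y$ and $k=h$. There are no hooks of leg length $h+1$, so only the partitions $\rho>\nu$ need attention.

If there is no hook at any $y'<y$, then there are no such $\rho$, and we may take $\gamma=\nu$. Otherwise $\nu$ is $p$-regular. Choose $\gamma$ so that $\F L^\gamma$ is the simple head $D^\nu$ of $S^\nu$. Then $[\nabla^\rho:L^\gamma]=[S^\rho:D^\nu]$, which is $1$ for $\rho=\nu$ and is $0$ unless $\nu\unrhd\rho$ \cite[Corollary 12.2]{Jam}. In both cases the hypothesis holds, and so $\delta(\lambda)=2p-2-h$.
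\end{proof}

\subsection{Singular partitions}

\begin{proof}[Proof of Theorem~\ref{thm:derived}(iii)]
We must show that $\delta(\lambda)\leq p$. Suppose first that $p=2$. Let $\nu$ be greatest such that $\lambda/\nu$ is a rim $2$-hook, and take $\gamma=\nu$. By (P1), $L^\nu$ is not a factor of $\nabla^\rho$ for $\rho<\nu$. So Proposition~\ref{prop:hooks}(ii) gives $\delta(\lambda)\leq2$.

Suppose $p\geq3$. We prove by induction on $n$ that $\delta(\lambda)\leq p$ whenever $\lambda$ has a rim $p$-hook of leg length at least $p-2$. For $p$-regular $\lambda$ this follows from part (ii). Let $\lambda$ be $p$-singular, and choose a hook of leg length $p-1$, say at $y$. If there is no hook of leg length $p-2$ at any $y'<y$, then Proposition~\ref{prop:hooks}(ii), with $\gamma=\nu=\lambda^y$, gives $\delta(\lambda)\leq p-1$.

Otherwise, fix such a $y'$. We have $y'\notin B$ and $w(y')=p-2\geq1$. So the least element $z$ of $B$ exceeding $y'$ satisfies $y'<z<y'+p$ and $z-1\notin B$. Replace by $b-1$ every $b\in B$ such that $b\equiv z\pmod p$ and $b-1\notin B$. This deletes from $\lambda$ all removable boxes of residue $z$, of which there is at least one. Let $\rho$ be the resulting partition, and $\tilde w$ its counting function.

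Replacing $b$ by $b-1$ lowers $w(b)$ by one, raises $w(b-p)$ by one, and changes no other value. Since $y'\not\equiv z\pmod p$, we obtain
\[
\tilde w(y')=p-2,\qquad\tilde w(y+1)\geq w(y+1)-1=p-1.
\]
By \eqref{eq:ivt}, $\rho$ has a rim $p$-hook of leg length $p-2$. Lemma~\ref{lem:residue} and the inductive hypothesis give $\delta(\lambda)\leq\delta(\rho)\leq p$.
\end{proof}

\section{Highest weight vectors and consequences}\label{sec:singular}

In this section we prove Theorem~\ref{thm:singular} and Corollary~\ref{cor:ext}. Put $\mu=\lambda'$, so that the part $j$ occurs $\mu_j-\mu_{j+1}$ times in $\lambda$. Let $V$ have basis $x_1,\ldots,x_m$, and let $x_i^{[p]}$ denote the corresponding basis vectors of $V^{(1)}$. A \emph{highest weight vector} is a nonzero weight vector fixed by the upper unitriangular matrices.

For any $m\geq\ell(\mu)$, the highest weight vectors of weight $\mu$ in $F(V)$ are the nonzero elements of a space isomorphic to $\Hom(\Delta^\mu,F)$. For $m\geq n$ this is the universal property of the Weyl module. Decreasing $m$ changes neither the $\mu$-weight space nor the invariance conditions on it.

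\subsection{The criterion}

\begin{proposition}\label{prop:criterion}
Suppose $n\geq p$. The following are equivalent:
\begin{enumerate}
\item[(a)] $U^\lambda_{p-2}\neq0$;
\item[(b)] $\Ext^{p-1}(\nabla^\lambda,I^{\otimes(n-p)}\otimes I^{(1)})\neq0$;
\item[(c)] $V^{(1)}\otimes V^{\otimes(n-p)}$ has a highest weight vector of weight $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
We know that $\delta(\lambda)\geq p-1$. So by Lemmas~\ref{lem:detect} and~\ref{lem:reduce}, (a) holds if and only if the left-hand side of
\[
\Ext^{p-1}(\nabla^\lambda,\Sym^\alpha\otimes I^{(1)})\cong\Hom(\Delta^\mu,\Lambda^\alpha\otimes I^{(1)})
\]
is nonzero for some $\alpha$; the isomorphism comes from (P6). Each $\Lambda^\alpha$ embeds in $I^{\otimes(n-p)}$, so it suffices to test $\alpha=(1^{n-p})$. For this $\alpha$, the two sides give (b) and (c).
\end{proof}

Let $\mathcal N$ be the set of partitions $\mu$, of any size at least $p$, which satisfy (c). For any partition $\sigma$, a product of antisymmetrised tensors is a highest weight vector of weight $\sigma$ in $V^{\otimes|\sigma|}$. Tensoring with it shows that
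\begin{equation}\label{eq:ideal}
\mu\in\mathcal N\quad\Longrightarrow\quad\mu+\sigma\in\mathcal N.
\end{equation}

\subsection{Existence of highest weight vectors}

\begin{lemma}\label{lem:exist}
Let $\mu$ have exactly $j$ parts. Then $\mu\in\mathcal N$ if $\mu=((p^2-1)^j)$, or if $\mu_i\geq p+(j-i)(p-1)$ for all $i\leq j$.
\end{lemma}

\begin{proof}
Take $\dim V=j$. First let $\mu=(a^j)$ with $a=p^2-1$, and let $v=x_1^{(a)}\cdots x_j^{(a)}$ in the divided power $\Gamma^nV$. Since $p$ divides $\binom{a+r}{r}$ for $1\leq r\leq a$, the vector $v$ is fixed by the simple root subgroups. (This is the vector of \cite[Theorem 24.4]{Jam}.) Consider the natural map
\[
\Gamma^nV\to\Gamma^pV\otimes\Gamma^{n-p}V\to V^{(1)}\otimes V^{\otimes(n-p)}.
\]
In the image of $v$, the coefficient of $x_1^{[p]}$ is the nonzero tensor $x_1^{(a-p)}x_2^{(a)}\cdots x_j^{(a)}$. So $\mu\in\mathcal N$.

For the second case, let $\tau=(p-1)(j-1,j-2,\ldots,0)$, and let $\mathrm{St}=\Delta^\tau(V)\cong\nabla^\tau(V)$ be the Steinberg module. By \cite[II.3.19]{Jan}, $\mathrm{St}\otimes(\Lambda^{j-1}V)^{(1)}$ is a Weyl module, and so it embeds in a tensor power of $V$. Also $\det^p$ embeds in $V^{(1)}\otimes(\Lambda^{j-1}V)^{(1)}$. Hence, for every $s\geq0$, the module $\det^p\otimes\mathrm{St}\otimes V^{\otimes s}$ embeds in $V^{(1)}\otimes V^{\otimes N}$ for some $N$.

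By hypothesis, $\sigma=\mu-(p^j)$ is a partition containing $\tau$. For $s=|\sigma|-|\tau|$, Pieri's rule shows that $\nabla^\sigma(V)$ occurs in a good filtration of $\mathrm{St}\otimes V^{\otimes s}$. This module therefore has a highest weight vector of weight $\sigma$ \cite[II.4.16]{Jan}. Tensoring with $\det^p$ gives one of weight $\mu$, as required.
\end{proof}

\subsection{Non-existence of highest weight vectors}

Let $e_i$ be the Lie algebra element sending $x_{i+1}$ to $x_i$, and let $f_i$ be its transpose. The next lemma is a special case of Wilson's rank formula for inclusion matrices \cite{Wil}; we include a direct proof.

\begin{lemma}\label{lem:wilson}
Let $\beta$ be a weight of $V^{\otimes N}$ with $\beta_i\leq p-2$ and $\beta_i<\beta_{i+1}$. Then $e_i$ is injective on the $\beta$-weight space.
\end{lemma}

\begin{proof}
Put $a=\beta_i$. Fixing the positions of the basis vectors other than $x_i$ and $x_{i+1}$, we may assume that only these two occur, so that $N\geq2a+1$. A vector of weight $\beta$ is then a function $\phi$ on the $a$-subsets of $\{1,\ldots,N\}$. It is killed by $e_i$ if and only if $\sum_{S\subset T}\phi(S)=0$ for every $(a+1)$-subset $T$.

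This condition survives restriction to a subset of size $2a+1$, and every $a$-subset lies in such a subset. So we may assume $N=2a+1$. Then $[e_i,f_i]\phi=-\phi$ and $f_i^{a+1}\phi=0$. If $e_i\phi=0$, the $\mathfrak{sl}_2$ relations give
\[
0=e_i^{a+1}f_i^{a+1}\phi=(-1)^{a+1}((a+1)!)^2\phi.
\]
As $a+1<p$, we conclude that $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
The criterion is Proposition~\ref{prop:criterion}. Under the hypothesis of (i), we have $\mu=(a^j)+\sigma$ for some partition $\sigma$, where $a$ is $j(p-1)+1$ or $p^2-1$. So (i) follows from Lemma~\ref{lem:exist} and \eqref{eq:ideal}.

For (ii), suppose that $\sum_kx_k^{[p]}\otimes v_k$ is a highest weight vector of weight $\mu$. Then $v_k$ has weight $\mu-p\varepsilon_k$, where $\varepsilon_k$ is the $k$th unit vector. The element $u_i(t)=1+te_i$ of $\GL(V)$ sends $x_{i+1}^{[p]}$ to $x_{i+1}^{[p]}+t^px_i^{[p]}$ and fixes the other $x_k^{[p]}$. Invariance therefore means that
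\[
u_i(t)v_k=v_k\quad(k\neq i),\qquad u_i(t)v_i=v_i-t^pv_{i+1}.
\]

Let $j$ be greatest such that $v_j\neq0$. Then $v_j$ is a highest weight vector in $V^{\otimes(n-p)}$, so $\mu-p\varepsilon_j$ is a partition. Thus $j$ occurs at least $p$ times in $\lambda$, and by hypothesis $j\geq2$ and $\mu_{j-1}\leq2p-2$. Comparing coefficients of $t^p$ and of $t$ in the equation for $u_{j-1}(t)v_{j-1}$ gives $v_{j-1}\neq0$ and $e_{j-1}v_{j-1}=0$. But the weight of $v_{j-1}$ has entries $\mu_{j-1}-p\leq p-2$ and $\mu_j\geq p$ in positions $j-1$ and $j$. This contradicts Lemma~\ref{lem:wilson}.
\end{proof}

\begin{example}[Two columns]
Let $\lambda'=(a,b)$, and suppose $\lambda$ is $p$-singular. If $a-b\geq p$, then Theorem~\ref{thm:singular}(i) applies with $j=1$. Otherwise $b\geq p$, and Lemma~\ref{lem:exist} applies if $a\geq2p-1$, while Theorem~\ref{thm:singular}(ii) applies if $a\leq2p-2$. So the first nonzero $U_i^\lambda$ has $i=p-2$ if $a-b\geq p$ or $a\geq2p-1$, and has $i=p-1$ otherwise. In particular, both alternatives in Theorem~\ref{thm:derived}(iii) occur for every prime.
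\end{example}

\subsection{Comparison of extensions}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
Let $c=2p-3-h(\lambda)$. By Theorem~\ref{thm:derived}(i), the terms $\G P_c,\ldots,\G P_0$ of \eqref{eq:complex} are the beginning of a projective resolution of $\nabla^\lambda$. Since $\Hom(\G P_i,M)\cong\Hom_{KS_n}(P_i,\F M)$ naturally, the two families of extension groups agree in degrees less than $c$.

If $\lambda$ is $p$-regular, then $c\geq1$. By Theorem~\ref{thm:derived}(ii) and \eqref{eq:weights}, we have $\Ext^c_{KS_n}(S^\lambda,M^\alpha)\neq0$ for some $\alpha$. But $M^\alpha\cong\F\Sym^\alpha$ and $\Sym^\alpha$ is injective, so the comparison fails in degree $c$.

Finally, if $p=3$ and $\lambda$ is $3$-regular, then $h(\lambda)\leq1$ and the range includes $i=1$. Take $M=\nabla^\nu(E)$ and apply (P1).
\end{proof}

\subsection{Growth of the kernel}

For $p=2$ and fixed $\lambda$, \cite[Proposition 6.5]{McD} shows that $\dim\ker\pi=O(d^{n-1})$. We finish by showing that this rate is attained whenever the kernel is not identically zero.

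\begin{corollary}
If $p=2$, $d\geq n$ and $\lambda$ is inadmissible, then $\dim\ker\pi\geq d\binom{d-1}{n-2}$.
\end{corollary}

\begin{proof}
We have $U_0^\lambda\neq0$. By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:detect}, there is a nonzero map from $U_0^\lambda$ to $I^{\otimes(n-2)}\otimes I^{(1)}$, which embeds in $\Sym^\alpha$ for $\alpha=(1^{n-2},2)$. The space $\Hom(U_0^\lambda,\Sym^\alpha)$ is dual to the $\alpha$-weight space of $U_0^\lambda$, so $\alpha$ is a weight of $\ker\pi$. So too are all its $d\binom{d-1}{n-2}$ rearrangements.
\end{proof}

\begin{thebibliography}{FFSS99}

\bibitem[AB88]{AB} K.~Akin and D.~A.~Buchsbaum, \emph{Characteristic-free representation theory of the general linear group II}, Adv. Math. 72 (1988), 171--210.

\bibitem[ABW82]{ABW} K.~Akin, D.~A.~Buchsbaum and J.~Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. 44 (1982), 207--278.

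\bibitem[Cha08]{Cha} M.~Cha{\l}upnik, \emph{Koszul duality and extensions of exponential functors}, Adv. Math. 218 (2008), 969--982.

\bibitem[Don94]{Don94} S.~Donkin, \emph{On Schur algebras and related algebras IV: the blocks of the Schur algebras}, J. Algebra 168 (1994), 400--429.

\bibitem[Don07]{Don07} S.~Donkin, \emph{Tilting modules for algebraic groups and finite dimensional algebras}, in Handbook of Tilting Theory, Cambridge University Press, 2007.

\bibitem[FK11]{FK} M.~Fang and S.~Koenig, \emph{Schur functors and dominant dimension}, Trans. Amer. Math. Soc. 363 (2011), 1555--1576.

\bibitem[Fay04]{Fay} M.~Fayers, \emph{Reducible Specht modules}, J. Algebra 280 (2004), 500--504.

\bibitem[FFSS99]{FFSS} V.~Franjou, E.~M.~Friedlander, A.~Scorichenko and A.~Suslin, \emph{General linear and functor cohomology over finite fields}, Ann. of Math. 150 (1999), 663--728.

\bibitem[FS97]{FS} E.~M.~Friedlander and A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997), 209--270.

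\bibitem[GH23]{GH} H.~Geranios and A.~Higgins, \emph{On the endomorphism algebra of Specht modules in even characteristic}, arXiv:2301.12582.

\bibitem[Gre07]{Gre} J.~A.~Green, \emph{Polynomial representations of $\GL_n$}, second edition, Lecture Notes in Math. 830, Springer, 2007.

\bibitem[HN04]{HN} D.~J.~Hemmer and D.~K.~Nakano, \emph{Specht filtrations for Hecke algebras of type A}, J. London Math. Soc. 69 (2004), 623--638.

\bibitem[Jam78]{Jam} G.~D.~James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem[JK81]{JK} G.~D.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem[Jan03]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[KN01]{KN} A.~S.~Kleshchev and D.~K.~Nakano, \emph{On comparing the cohomology of general linear and symmetric groups}, Pacific J. Math. 201 (2001), 339--355.

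\bibitem[Kou91]{Kou} F.~M.~Kouwenhoven, \emph{Schur and Weyl functors}, Adv. Math. 90 (1991), 77--113.

\bibitem[McD21]{McD} E.~McDowell, \emph{The image of the Specht module under the inverse Schur functor in arbitrary characteristic}, J. Algebra 586 (2021), 865--898.

\bibitem[Tou13]{Tou13} A.~Touz\'e, \emph{Ringel duality and derivatives of non-additive functors}, J. Pure Appl. Algebra 217 (2013), 1642--1673.

\bibitem[Tou18]{Tou18} A.~Touz\'e, \emph{Connectedness of cup products for polynomial representations of $\GL_n$ and applications}, Ann. K-Theory 3 (2018), 287--329.

\bibitem[Wil90]{Wil} R.~M.~Wilson, \emph{A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets}, European J. Combin. 11 (1990), 609--615.

\end{thebibliography}

\end{document}
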